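\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumitem}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\calq{\mathcal{Q}}
\def\calc{\mathcal{C}}
\def\cs{\mathbin{\#}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Wh}{Wh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Branched covers and contractible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are knots in $S^3$ of arbitrarily large smooth four-genus such that, for every $q\ge 2$, the $q$--fold cyclic branched cover bounds a smooth contractible manifold in which the lifted knot bounds a disk. This answers a question of Aceto, Meier, Miller, Miller, Park, and Stipsicz. The examples show that the invariants $\tau$ and $s$ are not determined by the homology cobordism classes of the branched covers, and such knots span a $\Z^\infty$ direct summand of the concordance group. For each prime $p$ there is also a knot whose $p$--fold cover bounds no rational homology ball, while all its other cyclic branched covers bound contractible manifolds.
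\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a knot $K\subset S^3$ and an integer $q\ge 2$, write $M_q(K)$ for the $q$--fold cyclic branched cover and $\widetilde K_q\subset M_q(K)$ for its branch set. If $K$ is slice and $q$ belongs to the set $\calq$ of prime powers, then $M_q(K)$ bounds a rational homology ball in which $\widetilde K_q$ bounds a disk. Branched covers thus define a homomorphism
\[
\varphi\co \calc\to\prod_{q\in\calq}\Theta^3_\Q
\]
from the knot concordance group to a product of rational homology cobordism groups. (We work in the smooth oriented category.) This map is a basic source of slicing obstructions, even for topologically slice knots~\cite{MO,Jabuka}. Golla and Pinz\'on-Caicedo recently used it to give a proof that the Conway knot has infinite order~\cite{GP}.

The map $\varphi$ is not injective. Work of Kirk and Livingston~\cite{KirkL} shows that $8_{17}\cs -8_{17}^r$ is a nonzero element of the kernel, where $r$ denotes string reversal, and work of Kim and Livingston~\cite{KimL} yields a subgroup $\Z^\infty$. Aceto, Meier, A.~Miller, M.~Miller, Park, and Stipsicz~\cite{AMMMPS} found a subgroup $(\Z_2)^5$, and Livingston~\cite{Liv22} found a subgroup $(\Z_2)^\infty$.

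Each of these examples either has the form $J\cs -J^r$ or has order two. The invariants $\tau$, $s$, and $\Upsilon$ vanish on all of them, which leaves open whether these invariants factor through $\varphi$. One can also hope to characterize slice knots by asking more of the covers. In this direction,~\cite[Question 1.4(2)]{AMMMPS} asks whether there is a nonslice knot $K$ such that, for every $q\in\calq$, the knot $\widetilde K_q$ bounds a disk in a rational homology ball bounded by $M_q(K)$. We show that there is. In fact the balls can be contractible, $q$ can be arbitrary, and $\tau(K)$ and $s(K)$ can be as large as we like.

\subsection{Main result.} Let $J$ be a knot in a closed three-manifold $Y$. A {\it good filling} of $(Y,J)$ is a compact four-manifold $W$ with a properly embedded disk $D$ such that $\partial(W,D)=(Y,J)$ and
\begin{itemize}
\item $W$ is contractible and $\pi_1(W\setminus D)\cong\Z$;
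\item the double of $(W,D)$ is diffeomorphic to the unknotted pair $(S^4,S^2)$.
\end{itemize}
In particular, $Y$ embeds in $S^4$ with contractible complementary regions, and $J$ is its intersection with an unknotted sphere. We say that $K\subset S^3$ is {\it slice in covers} if $(M_q(K),\widetilde K_q)$ has a good filling for every $q\ge2$. This property is preserved by $K\mapsto -K$ and, using boundary connected sums of fillings, by connected sum.

Our examples start from a link $E\cup y$ of linking number zero. The component $E$ is a nontrivial strongly quasipositive knot and $y$ is unknotted, yet the link lifts to a slice link in $M_q(y)=S^3$ for every $q\ge 2$. Let $P_n(E)$ be the result of applying the Mazur pattern $n-1$ times to the Whitehead double of $E$. The knot $K_n$ is a band sum of $P_n(E)$ and $y$; the band is specified in Section~\ref{sec:mainproof}.

\begin{theorem}\label{thm:main}
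The knots $K_n$ have trivial Alexander polynomial and are slice in covers. There is a constant $h$ such that, for all $n\ge1$,
\[
\tau(K_n)\ge n-h,\qquad s(K_n)\ge 2(n-h),\qquad g_4(K_n)\ge n-h .
\]
Moreover, $\calc$ has a direct summand isomorphic to $\Z^\infty$ in which every class contains a knot that has trivial Alexander polynomial and is slice in covers.
\end{theorem}

One can also prescribe finitely many degrees in which the covers fail to bound.

\begin{theorem}\label{thm:prescribe}
Let $S$ be a finite set of integers greater than $1$ that contains every divisor greater than $1$ of each of its elements. There is a knot $K$ with trivial Alexander polynomial such that $M_q(K)$ has infinite order in $\Theta^3_\Q$ for all $q\in S$, and $(M_q(K),\widetilde K_q)$ has a good filling for all other $q\ge2$.
\end{theorem}

Taking $S=\{p\}$ shows that the obstruction coming from a cover of prime degree does not follow from those of all the other covers combined. The condition on divisors is necessary: the $k$--fold cover of a good filling in degree $q$, branched over its disk, is a good filling in degree $kq$.

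Section~\ref{sec:link} constructs the link $E\cup y$. The construction develops an observation of Krushkal~\cite[Lemma 2.3]{Krushkal}: in a suitable double cover of a capped grope, one finds embedded disks by using different caps in the two sheets. We use three caps and a three-coloring of the sheets, which handles all degrees at once. Section~\ref{sec:fillings} builds good fillings for a large family of knots lying near $E\cup y$. Section~\ref{sec:review} recalls the concordance invariants we need, and Sections~\ref{sec:mainproof} and~\ref{sec:prescribe} prove the two theorems. An inequality for correction terms is deferred to Appendix~\ref{app:d}.

\section{A link with slice lifts}\label{sec:link}

Let $T=S^1\times B^2\subset S^3$ be the standard solid torus and let $y$ be the core of the complementary solid torus. Then $M_q(y)=S^3$, and the preimage $T_q$ of $T$ is the exterior of the unknot $\widetilde y$.

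Suppose that $J\subset T$ is a knot whose winding number is divisible by $q$. It has $q$ lifts $J^{(i)}$, $i\in\Z_q$, numbered so that the deck transformation adds $1$ to the index. We frame each of them by lifting the Seifert framing of $J$. The preimage of a Seifert surface transverse to $y$ is a Seifert surface for the union of the lifts. Hence the framing of $J^{(i)}$ in $S^3$ is
\begin{equation}\label{eqn:framing}
-\sum_{j\ne i}\lk(J^{(i)},J^{(j)}).
\end{equation}

Now let $J$ have winding number zero. Call $I\subset\Z_q$ {\it admissible} for $J$ if the knots $J^{(i)}\times\{1\}$, $i\in I$, bound disjoint disks in $T_q\times[0,1]$ over which their framings extend. Subsets and translates of admissible sets are admissible, so it does not matter which lift is numbered $0$.

A diameter of $B^2$ determines an annulus $R$ that cuts $T$ into two solid tori $T'$ and $T''$. We identify each with $T$ by shrinking the $B^2$ factor. The boundary circles of $R$ are meridians of $y$, so $R$ extends to a two-sphere in $S^3$ separating $T'$ from $T''$.

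\begin{lemma}\label{lem:trefoil}
There is a knot $A\subset T$ of winding number zero that is a right-handed trefoil in $S^3$ and has the following property. For all $q\ge2$, every $I\subset\Z_q$ with $I\cap(I+1)=\emptyset$ is admissible for $A$.
\end{lemma}

\begin{proof}
The trefoil is a twist knot, so some twisted Whitehead double $A'$ of the core of $T'$ is a right-handed trefoil. Let $A''$ be the untwisted Whitehead double of the core of $T''$ whose clasp has the opposite sign. It is unknotted in $S^3$. Each of these knots bounds an immersed disk in its solid torus: a strip that runs once around, with its two ends meeting in a clasp. Join the two disks by a band that meets $R$ in a single arc. The result is an immersed disk $\Delta\subset T$ with two clasps. Its boundary $A$ is the connected sum $A'\cs A''$, a right-handed trefoil.

The two sheets of either clasp are joined in $\Delta$ by a path that runs once around $T$. In $T_q$ they therefore belong to consecutive lifts of $\Delta$. Since $q\ge2$, each lift $\Delta^{(i)}$ is embedded, and it meets only $\Delta^{(i\pm1)}$. So if $I\cap(I+1)=\emptyset$, the disks $\Delta^{(i)}$, $i\in I$, are disjoint, and we push them into $T_q\times[0,1]$.

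It remains to check the framings. The clasps between two given lifts occur in pairs of opposite sign, one over each clasp of $\Delta$. Hence $\lk(A^{(i)},A^{(j)})=0$ for $i\ne j$. By~\eqref{eqn:framing} the framing of $A^{(i)}$ is $0$, so it extends over the disk.
\end{proof}

Let $J'$ and $J''$ be knots of winding number zero, placed in $T'$ and $T''$. Thicken them to untwisted annuli. Isotope the annuli, within $T'$ and $T''$, until they meet $R$ in the same square, with their cores crossing once. Their union is a punctured torus $F\subset T$, and we write
\[
J'*J''=\partial F .
\]
Any choice of the isotopies will do. As a surface in $S^3$, $F$ is a plumbing of the two annuli.

\begin{lemma}\label{lem:union}
If $I'$ is admissible for $J'$ and $I''$ is admissible for $J''$, then $I'\cup I''$ is admissible for $J'*J''$.
\end{lemma}

\begin{proof}
We may assume that $I'\cap I''=\emptyset$. Since $H_1(F)$ is generated by $J'$ and $J''$, the surface $F$ has $q$ disjoint lifts $F^{(i)}$. Number the lifts of $J'$ and $J''$ by the lifts of $F$ that contain them. Put $c_i=J'^{(i)}$ for $i\in I'$ and $c_i=J''^{(i)}$ for $i\in I''$.

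Removing an open neighborhood of $c_i$ from $F^{(i)}$ leaves a pair of pants. Its boundary consists of $\partial F^{(i)}$ and two framed push-offs of $c_i$. Tilt these disjoint surfaces into $T_q\times[\frac12,1]$, so that $\partial F^{(i)}$ lies at level $1$ and the push-offs lie at level $\frac12$.

After a small isotopy, the curves $c_i$ with $i\in I'$ lie in the interior of the preimage $T'_q$ of $T'$, and the others lie in the interior of $T''_q$. By hypothesis they bound disjoint framed disks in $T'_q\times[0,\frac12]$ and $T''_q\times[0,\frac12]$. Capping off each pair of pants with two parallel copies of the corresponding disk gives disjoint disks bounded by the $\partial F^{(i)}$, $i\in I'\cup I''$.

Finally, the lifted framing of $\partial F^{(i)}$ is the one induced by $F^{(i)}$. This is the Seifert framing in $S^3$, which extends over any disk in $S^3\times[0,1]$.
\end{proof}

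We define
\[
E=A*(A*A)\subset T .
\]

\begin{proposition}\label{prop:E}
For every $q\ge2$, the whole set $\Z_q$ is admissible for $E$. As a knot in $S^3$, $E$ is strongly quasipositive of genus one and has a Legendrian representative with $\tb=0$.
\end{proposition}

\begin{proof}
Divide $\Z_q$ into three sets: the even integers in $[0,q-2]$, the odd integers in $[0,q-2]$, and $\{q-1\}$. Each is admissible for $A$ by Lemma~\ref{lem:trefoil}. Two applications of Lemma~\ref{lem:union} prove the first claim.

For the second we use three results of Rudolph.
\begin{itemize}
\item The untwisted annulus around a nontrivial strongly quasipositive knot is quasipositive~\cite{Ru93}.
\item A plumbing of quasipositive surfaces is quasipositive~\cite{Ru98}.
\item If the untwisted annulus around a knot is quasipositive, then the knot has a Legendrian representative with $\tb=0$~\cite{Ru95}.
\end{itemize}
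The right-handed trefoil is strongly quasipositive, and quasipositive surfaces have minimal genus. The first two results then show that $A*A$, and in turn $E$, is strongly quasipositive of genus one. The first and third give the Legendrian representative.
\end{proof}

\section{Proof: the covers have good fillings}\label{sec:fillings}

Join $E$ to $y$ by an arc, and let $N$ be a regular neighborhood of the resulting graph. Thus $N$ consists of tubular neighborhoods $N_E$ and $N_y$ joined by a one-handle. Let $N_0$ be a regular neighborhood of two side-by-side circles $E_0$ and $y_0$ in a plane, joined by a segment. Fix an orientation-preserving diffeomorphism
\[
f\co N_0\to N
\]
that matches the solid tori, their cores, and their Seifert longitudes. Applying $f$ to a knot in $N_0$ is a form of string link infection; compare~\cite{CFT}.

The map $f$ preserves linking numbers. Indeed, for disjoint closed curves $a,b\subset N_0$, the difference $\lk(f(a),f(b))-\lk(a,b)$ is unchanged by crossing changes, and so defines a bilinear form on $H_1(N_0)$. This form vanishes because $f$ preserves Seifert longitudes and $\lk(E,y)=0$.

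\begin{proposition}\label{prop:filling}
Let $K$ be a knot in the interior of $N$ that is homologous in $N$ to $m$ times $y$, where $m\ge1$. Suppose that $O=f^{-1}(K)$ is unknotted in $S^3$. Then $(M_q(K),\widetilde K_q)$ has a good filling for every $q$ that does not divide $m$, and $K$ has trivial Alexander polynomial.
\end{proposition}

\begin{proof}
Put $e=\gcd(q,m)$ and $r=q/e$, so that $r\ge2$. Let $X$ and $H$ be the exteriors of $N$ and $N_0$. Let $X_r$ and $H_r$ be their $r$--fold cyclic covers, defined by linking number with $y$ and $y_0$.

\smallskip
\noindent{\bf Step 1.} {\it The sphere $M_q(O)=S^3$ contains $e$ disjoint copies of $H_r$. Replacing each by $X_r$ turns $(S^3,\widetilde O_q)$ into $(M_q(K),\widetilde K_q)$.}

Since $f$ preserves linking numbers, it lifts to a diffeomorphism from the preimage of $N_0$ in $M_q(O)$ to the preimage of $N$ in $M_q(K)$. For a loop $\gamma$ in $X$ we have $\lk(\gamma,K)=m\lk(\gamma,y)$, and $m$ has order $r$ in $\Z_q$. So the preimage of $X$ consists of $e$ copies of $X_r$. In the same way, the preimage of $H$ consists of $e$ copies of $H_r$. Their boundaries are identified by lifts of $f$.

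\smallskip
\noindent{\bf Step 2.} {\it Construction of $(W,D)$.}

The space $H$ is a handlebody, and the Seifert longitudes of $E_0$ and $y_0$ bound a complete system of meridian disks for it. Hence $X\cup_f -H$ is zero-surgery on $E\cup y$. Under this identification, $H$ is the union of the two surgery solid tori and the one-handle of $N$. Passing to the $r$--fold cover, $X_r\cup -H_r$ is surgery on
\[
L=\widetilde y\cup E^{(0)}\cup\dots\cup E^{(r-1)}\subset M_r(y)=S^3
\]
with the lifted framings. Here $H_r$ is the union of the $r+1$ surgery solid tori and $r$ one-handles. It is a handlebody of genus $r+1$, and its core circles $\mu_*,\mu_0,\dots,\mu_{r-1}$ are isotopic to meridians of the components of $L$.

By Proposition~\ref{prop:E}, the knots $E^{(i)}$ bound disjoint framed disks in $T_r\times[0,1]$. Regard this product as part of a collar of $\partial B^4$. The disks then miss the standard disk bounded by $\widetilde y$. Let $Z$ be the exterior of all $r+1$ disks. It has the following properties.
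\begin{enumerate}[label=(\alph*)]
\item $\partial Z=X_r\cup -H_r$.
\item The inclusion $H_r\to Z$ is a homology equivalence, by Alexander duality.
\item Attaching two-handles to $Z$ along the zero-framed meridians $\mu_0,\dots,\mu_{r-1}$ gives the exterior $Z_y\cong S^1\times B^3$ of the standard disk for $\widetilde y$. The group $\pi_1(Z_y)$ is generated by $\mu_*$.
\end{enumerate}

Now take another four-ball, with boundary $M_q(O)$, and let $D$ be the standard disk in it bounded by the unknot $\widetilde O_q$. Form $W$ by gluing a copy of $Z$ to this ball along each of the $e$ copies of $H_r$. By Step~1 and (a),
\[
\partial(W,D)=(M_q(K),\widetilde K_q).
\]
Write $Z_O\cong S^1\times B^3$ for the exterior of $D$ in the ball, and $\Omega$ for its exterior in $W$.

\smallskip
\noindent{\bf Step 3.} {\it $\pi_1(\Omega)\cong\Z$ and $W$ is contractible.}

Let $t$ be the meridian of $D$, which generates $\pi_1(Z_O)$. A loop in $H_r$ whose projection links $O$ exactly $\ell$ times represents $t^{\ell/q}$. The loop $\mu_i$ projects to a meridian $\eta$ of $E_0$, and $\lk(\eta,O)=0$. The loop $\mu_*$ projects to $r$ times a meridian of $y_0$. Thus $\mu_i=1$ and $\mu_*=t^{m/e}$ in $\pi_1(Z_O)$.

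By van Kampen's theorem, gluing on a copy of $Z$ takes the free product with $\pi_1(Z)$ and imposes these relations. By (c), the relations $\mu_i=1$ reduce $\pi_1(Z)$ to the infinite cyclic group generated by $\mu_*$. The last relation eliminates $\mu_*$. Hence $\pi_1(\Omega)$ is infinite cyclic, generated by $t$, and $W$ is simply connected. By (b), $W$ has the homology of a ball. So it is contractible.

\smallskip
\noindent{\bf Step 4.} {\it $\Omega\times[0,1]\cong S^1\times B^4$.}

Gluing two four-manifolds along a handlebody in their boundaries amounts to forming their boundary connected sum and adding one two-handle for each core circle. So $\Omega$ is built from
\[
G=Z_O\mathbin{\natural} Z\mathbin{\natural}\cdots\mathbin{\natural} Z
\]
by adding two-handles $b_*,b_0,\dots,b_{r-1}$ for each copy of $Z$. The attaching circle of $b_i$ is homotopic in $\partial G$ to the product of $\mu_i\subset\partial Z$ and the inverse of $\mu_i\subset\partial Z_O$. The second factor is null-homotopic in $\partial Z_O=S^1\times S^2$. Homotopic links in a four-manifold are isotopic. After multiplying by $[0,1]$, we may therefore assume that each $b_i$ is attached along $\mu_i\subset\partial Z$.

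This circle now has two possible framings. Give $G$ the spin structure that its summands inherit from their four-balls. It extends over a two-handle on $\mu_i$ for exactly one of the framings, namely the one in (c). We check that it extends over $b_i$. This is equivalent to saying that the spin structures of $Z$ and $Z_O$ agree along $\mu_i\subset H_r$, that is, that the framing in (c) is even when $\mu_i$ is viewed as a knot in $M_q(O)=S^3$.

In that sphere, $\mu_i$ is one of the $q$ lifts of $\eta$, and the framing in question is the lift of the Seifert framing of $\eta$. It is given by~\eqref{eqn:framing}, applied to the solid torus $S^3\setminus O$. Since $\eta$ is null-homotopic in this solid torus, crossing changes convert it into a small trivial circle, for which the sum is zero. A crossing change lifts to crossing changes between $\eta^{(j)}$ and $\eta^{(j+k)}$, one for each $j$, with $k$ fixed. This alters the sum by $0$ if $k=0\in\Z_q$, and by $\pm2$ otherwise. So the framing is even, as required.

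It follows that $G\times[0,1]$ together with all the handles $b_0,\dots,b_{r-1}$ is
\[
(Z_O\mathbin{\natural} Z_y\mathbin{\natural}\cdots\mathbin{\natural} Z_y)\times[0,1]\cong\natural^{e+1}(S^1\times B^4).
\]
Its fundamental group is free on $t$ and the $e$ copies $x_1,\dots,x_e$ of $\mu_*$. The remaining $e$ handles are attached along circles representing $x_jt^{-m/e}$. Again homotopy implies isotopy, so these handles cancel the one-handles $x_j$. This completes Step~4.

\smallskip
\noindent{\bf Step 5.} {\it The double of $(W,D)$ is standard, and $\Delta_K=1$.}

The manifold $W\times[0,1]$ is obtained from $\Omega\times[0,1]\cong S^1\times B^4$ by adding a two-handle with cocore $D\times[0,1]$. The attaching circle generates the fundamental group, so it is isotopic to $S^1\times\{\mathrm{pt}\}$. Its two framings are exchanged by a diffeomorphism of $S^1\times B^4$. Hence $(W,D)\times[0,1]$ is the standard pair $(B^5,B^3)$, and its boundary is the double of $(W,D)$.

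Finally, $\Omega$ is homotopy equivalent to a circle. With coefficients in $\Z[t^{\pm1}]$, both $H_1(\Omega)$ and $H_2(\Omega,\partial\Omega)\cong H^2(\Omega)$ vanish. So does $H_1(\partial\Omega)$, which is the Alexander module of $\widetilde K_q$. The exteriors of $K$ and $\widetilde K_q$ have the same infinite cyclic cover, so $\Delta_K=1$.
\end{proof}

\section{Review of concordance invariants and the Mazur pattern}\label{sec:review}

In this section, $K_-$ denotes a knot obtained from $K_+$ by changing a positive crossing to a negative one.

The invariants $\tau$ of~\cite{OStau} and $s/2$ of~\cite{Ras} are homomorphisms $\calc\to\Z$, bounded in absolute value by $g_4$. We have $0\le\tau(K_+)-\tau(K_-)\le1$, and $\tau$ vanishes on knots that bound disks in rational homology balls~\cite{OStau}. Every Legendrian representative of $K$ satisfies~\cite{Pl04,Pl06,Sh}
\begin{equation}\label{eqn:bennequin}
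\tb+\rot\le 2\tau(K)-1\qquad\text{and}\qquad \tb+\rot\le s(K)-1 .
\end{equation}

The correction term $d$ of an integral homology sphere is additive under connected sum and vanishes if the sphere bounds a rational homology ball~\cite{OSd}. There is a concordance invariant $V_0(K)\ge0$ such that $d(S^3_{1/a}(K))=-2V_0(K)$ for all integers $a\ge1$~\cite{NW}. It vanishes exactly when the nonnegative invariant $\nu^+(K)$ does. We have $\tau\le\nu^+$~\cite{HW} and $\nu^+(K_-)\le\nu^+(K_+)$~\cite{BCG}. Thus $V_0(K)>0$ if $\tau(K)>0$, and $V_0(-K)=0$ if $K$ can be made slice by changing positive crossings.

For an integer $k\ge1$, put $\tau_k(K)=-k\Upsilon_K(1/k)$. By~\cite[Section 1]{OSS}, this is a homomorphism $\calc\to\Z$ satisfying
\[
|\tau_k(K)|\le g_4(K)\qquad\text{and}\qquad 0\le\tau_k(K_+)-\tau_k(K_-)\le1 ,
\]
and for each $K$ we have $\tau_k(K)=\tau(K)$ once $k$ is large. We also have
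\begin{equation}\label{eqn:upsilon}
\tau_k(K)\le 2kV_0(K).
\end{equation}
To see this, recall that the generator of $H_0(\mathit{CFK}^\infty(K))$ is represented by a cycle whose two filtration levels are at most $V_0(K)$. The description of $\Upsilon$ in~\cite{Liv17} then gives $\Upsilon_K(t)\ge-2V_0(K)$.

The next lemma is proved in Appendix~\ref{app:d}.

\begin{lemma}\label{lem:d}
Let $Y$ be an integral homology sphere that contains the exterior $X_J$ of a knot $J\subset S^3$, with its usual orientation. Form $Y'$ by replacing $X_J$ with a solid torus in which the longitude of $J$ bounds a disk. Then
\[
-2V_0(J)\le d(Y)-d(Y')\le 2V_0(-J).
\]
\end{lemma}

Let $U$ be the unknot and let $P$ be a pattern with $P(U)=U$. If $Y=S^3_1(P(J))$, then $Y'=S^3$, and the lemma gives
\begin{equation}\label{eqn:satellite}
V_0(P(J))\le V_0(J).
\end{equation}

Let $\Wh$ be the untwisted Whitehead pattern with positive clasp, and let $Q$ be the Mazur pattern of~\cite{CFHH,Ray}. We use the following properties from those papers. The pattern $Q$ has winding number one, satisfies $Q(U)=U$, and becomes the core of the solid torus after one crossing change. If $J$ has a Legendrian representative with $(\tb,\rot)=(0,\rho)$, then $Q(J)$ has one with $(\tb,\rot)=(0,\rho+2)$.

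For $n\ge1$, let $P_n$ be the composite pattern given by $P_n(J)=Q^{n-1}(\Wh(J))$. Let $P_0$ be a small trivial circle in the solid torus. Every $P_n$ has winding number zero and satisfies $P_n(U)=U$. One crossing change in the solid torus turns $P_n$ into $P_{n-1}$.

\begin{lemma}\label{lem:Pn}
For all $n\ge1$ we have $\tau(P_n(E))=n$, $s(P_n(E))\ge2n$, and $\tau_k(P_n(E))\le2kV_0(E)$. The crossing that is changed in passing from $P_n$ to $P_{n-1}$ is positive.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:E}, $E$ has a Legendrian representative with $\tb=0$. Its Legendrian Whitehead double represents $\Wh(E)$ and has $(\tb,\rot)=(1,0)$. One stabilization changes this to $(0,1)$. So $P_n(E)$ has a representative with $(\tb,\rot)=(0,2n-1)$, and~\eqref{eqn:bennequin} gives $\tau\ge n$ and $s\ge2n$. Since $n$ crossing changes unknot $P_n(E)$, we have $\tau=n$. Each of these changes lowers $\tau$, so each occurs at a positive crossing. The bound on $\tau_k$ follows from~\eqref{eqn:upsilon} and~\eqref{eqn:satellite}.
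\end{proof}

\section{Main proof}\label{sec:mainproof}

Place $P_n(E)$ in $N_E$. A {\it knot of type $n$} is an oriented band sum of $P_n(E)$ and $y$ along a band in $N$ that meets the cocore of the one-handle in a single transverse arc. Let $K_n$ be any knot of type $n$.

Since $\lk(E,y)=0$, the knot $y$ has a Seifert surface disjoint from $N_E$. Let $h$ be its genus. The point of the construction is that $h$ does not depend on $n$.

\begin{lemma}\label{lem:type}
Let $K$ be a knot of type $n\ge0$.
\begin{enumerate}
\item $K$ satisfies the hypotheses of Proposition~\ref{prop:filling} with $m=1$. So it is slice in covers and $\Delta_K=1$.
\item $g_4(K\cs -P_n(E))\le h$.
\item If $n=0$, then $K$ is slice. If $n\ge1$, then changing one positive crossing turns $K$ into a knot of type $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $P_n$ has winding number zero, $K$ is homologous to $y$ in $N$. The knot $f^{-1}(K)$ is a band sum of the unknots $P_n(E_0)$ and $y_0$. The cocore of the one-handle of $N_0$ extends to a sphere that separates them and meets the band in one arc. Such a band sum is a connected sum, so $f^{-1}(K)$ is unknotted.

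(2) Cutting the band gives a pair of pants in $S^3\times[0,1]$ from $K$ to the link $P_n(E)\cup y$. Cap off $y$ with the Seifert surface chosen above, which misses $P_n(E)$. The result is a cobordism of genus $h$ from $K$ to $P_n(E)$.

(3) A knot of type $0$ is a band sum of a two-component unlink, so it is ribbon. For $n\ge1$, the crossing change from $P_n(E)$ to $P_{n-1}(E)$ takes place near an arc in $N_E$. By general position this arc misses the band. The crossing is positive by Lemma~\ref{lem:Pn}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
The first assertion is Lemma~\ref{lem:type}(1). The three inequalities follow from Lemma~\ref{lem:type}(2) and Lemma~\ref{lem:Pn}.

To construct the summand, consider the homomorphisms
\[
\psi_k=\tau-\tau_k\co\calc\to\Z .
\]
On any given knot, $\psi_k$ vanishes for all large $k$. Changing a positive crossing lowers each of $\tau$ and $\tau_k$ by $0$ or $1$, so it changes $\psi_k$ by at most $1$.

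We claim that for every $k$ there is a knot of some type on which $\psi_k$ equals $1$. By Lemmas~\ref{lem:Pn} and~\ref{lem:type}(2),
\[
\psi_k(K_n)\ge n-2kV_0(E)-2h,
\]
and this is positive for large $n$. By Lemma~\ref{lem:type}(3), a sequence of crossing changes leads from $K_n$ through knots of types $n-1,\dots,0$. The last of these is slice, so $\psi_k$ vanishes on it. Hence $\psi_k$ takes the value $1$ somewhere in the sequence.

Now choose integers $k_1<k_2<\cdots$ and knots $L_1,L_2,\dots$ inductively. Take $k_i$ so large that $\psi_k(L_j)=0$ for all $k\ge k_i$ and $j<i$. Then take $L_i$ to be a knot of some type with $\psi_{k_i}(L_i)=1$. The homomorphism
\[
\Psi=(\psi_{k_1},\psi_{k_2},\dots)\co\calc\to\Z^\infty
\]
takes values in the direct sum. The vector $\Psi(L_i)$ has a $1$ in position $i$ and zeros in all later positions, so these vectors form a basis. Therefore $\Psi$ maps the subgroup generated by the $L_i$ isomorphically onto $\Z^\infty$, and this subgroup is a direct summand with complement $\ker\Psi$. Each of its classes contains a connected sum of knots $\pm L_i$. Such a sum is slice in covers and has trivial Alexander polynomial. \qed

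\smallskip
\noindent{\bf Comments.} The use of $\Upsilon$ to split off a $\Z^\infty$ summand goes back to~\cite{OSS}. Chen~\cite{Chen} constructed a summand from the iterated Mazur satellites of a particular topologically slice knot.

The fillings in Theorem~\ref{thm:main} cannot be made equivariant when $\tau(K)\ne0$, even for a single $q$. Suppose that the covering action of $\Z_q$ extends smoothly over an integral homology ball. By Smith theory, the fixed set of each subgroup of prime order is a disk bounded by $\widetilde K_q$. The full group acts on this disk and fixes its boundary, so it fixes the disk. The action is thus free away from a single fixed disk. The quotient is a rational homology ball in which $K$ is slice, and so $\tau(K)=0$. In our construction the symmetry is broken by the three-coloring in Proposition~\ref{prop:E}.

\section{Proof of Theorem~\ref{thm:prescribe}}\label{sec:prescribe}

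Fix $n>h$ and put $J=K_n$. Then $\tau(J)>0$, and by Lemma~\ref{lem:type}(3) the knot $J$ can be made slice by changing positive crossings. Thus
\[
V_0(J)>0\qquad\text{and}\qquad V_0(-J)=0 .
\]

For $m\ge2$, let $J_{m,1}\subset N$ be the $(m,1)$--cable of $J$. It is homologous in $N$ to $m$ times $y$. Since $f$ preserves linking numbers, $f^{-1}(J_{m,1})$ is the $(m,1)$--cable of an unknot, and so it is unknotted. By Proposition~\ref{prop:filling}, the cable has trivial Alexander polynomial, and its $q$--fold cover has a good filling whenever $q$ does not divide $m$.

\begin{lemma}\label{lem:cable}
If $q\ge2$ divides $m$, then $d(M_q(J_{m,1}))\le-2V_0(J)<0$.
\end{lemma}

\begin{proof}
Let $C$ be the $(m,1)$ torus knot, viewed as a closed $m$--braid with axis $\zeta$. The pair $(S^3,J_{m,1})$ is obtained from $(S^3,C)$ by replacing a neighborhood of $\zeta$ with the exterior $X_J$. The meridian $\mu_J$ is glued to the Seifert longitude of $\zeta$, and the longitude $\lambda_J$ is glued to the meridian of $\zeta$. Since $q$ divides $m$, the axis has $q$ lifts to $M_q(C)=S^3$. We obtain $M_q(J_{m,1})$ by replacing a neighborhood of each lift with a copy of $X_J$.

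The link $C\cup\zeta$ is the positive $(2,2m)$ torus link, so $\zeta$ is an $m$--framed push-off of the unknot $C$. Its lifts are parallel $(m/q)$--framed push-offs of $\widetilde C_q$. They are unknotted and have pairwise linking number $m/q$. By~\eqref{eqn:framing}, each has framing $-a$, where $a=(q-1)m/q\ge1$.

First replace a neighborhood of just one lift. Its complement is a solid torus whose meridian disk is bounded by $\mu_J+a\lambda_J$. The result is therefore $S^3_{1/a}(J)$, which has correction term $-2V_0(J)$. Now replace the other $q-1$ neighborhoods one at a time. Every intermediate manifold is an integral homology sphere. By Lemma~\ref{lem:d} and the equality $V_0(-J)=0$, no step increases $d$.
\end{proof}

If $S$ is empty, take $K=J$. Otherwise, let $K$ be the connected sum of the cables $J_{m,1}$ over all $m\in S$. If $q\ge2$ is not in $S$, it divides no element of $S$, and a boundary connected sum of good fillings is a good filling of $(M_q(K),\widetilde K_q)$. If $q\in S$, then every summand of $M_q(K)$ has $d\le0$, and the summand with $m=q$ has $d<0$. So $d(M_q(K))<0$, and $M_q(K)$ has infinite order in $\Theta^3_\Q$. \qed

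\appendix

\section{Correction terms and knot exteriors}\label{app:d}

We prove Lemma~\ref{lem:d} using the correction terms $d_{\pm1/2}$ of three-manifolds with $H_1\cong\Z$. Three facts are needed.

\begin{itemize}[leftmargin=1.5em]
\item If $Y_0$ is zero-surgery on a knot in an integral homology sphere $Y$, then by~\cite[Sections 4 and 9]{OSd},
\[
d_{1/2}(Y_0)-\tfrac12\le d(Y)\le d_{-1/2}(Y_0)+\tfrac12 .
\]
\item For a knot $J\subset S^3$, by~\cite[Proposition 4.12]{OSd} and~\cite{NW},
\[
d_{1/2}(S^3_0(J))-\tfrac12=d(S^3_1(J))=-2V_0(J),\qquad
d_{-1/2}(S^3_0(J))+\tfrac12=d(S^3_{-1}(J))=2V_0(-J).
\]
\item If $Y'$ is an integral homology sphere, then $d_{\pm1/2}(Y_0\cs Y')=d_{\pm1/2}(Y_0)+d(Y')$; see~\cite{OSd,LR}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:d}]
A Mayer--Vietoris argument shows that $Y'$ is an integral homology sphere. Regard the longitude $\lambda\subset\partial X_J$ as a knot in $Y$. It bounds a surface in $X_J$, so the torus $\partial X_J$ gives its Seifert framing. Let $Y_0$ be zero-surgery on $\lambda$.

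Removing a neighborhood of $\lambda$ from $\partial X_J$ leaves an annulus. Two meridian disks of the surgery solid torus cap it off to a separating sphere in $Y_0$. On one side of this sphere lies $X_J$ with a two-handle attached along $\lambda$, which is a punctured $S^3_0(J)$. On the other side lies the complement of $X_J$ with a two-handle attached along $\lambda$, which is a punctured $Y'$. Hence $Y_0=S^3_0(J)\cs Y'$, and the three facts give
\[
d(Y')-2V_0(J)\le d(Y)\le d(Y')+2V_0(-J). \qedhere
\]
\end{proof}

\noindent{\bf Comments.} Related results on the correction terms of splices are due to Karakurt, Lidman, and Tweedy~\cite{KLT}.

\end{document}
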